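\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\AD}{\mathcal A_D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Periods and Seshadri constants of abelian varieties
by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

In this note we give a short proof of Bauer's lower bounds for period
lengths and Seshadri constants of polarized abelian varieties.

Let $A=V/\Lambda$ be a complex abelian variety of dimension $g$, let $L$
be a polarization on it, and let $f:\widetilde A\to A$ be the blow-up of
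the origin, with exceptional divisor $E$. The \emph{Seshadri constant}
of $(A,L)$ is
\[
  \eps(A,L)=\sup\{t\in\R\mid f^*L-tE\text{ is nef}\}
           =\inf_{C}\frac{L\cdot C}{\mult_0(C)}\ ,
\]
where $C$ runs through the irreducible curves containing $0$ (see
\cite[Sect.~5.1]{Laz04}). It never exceeds $\sqrt[g]{L^g}$. If $H$ is
the Hermitian form on $V$ that corresponds to $c_1(L)$, then the
\emph{minimal period length} of $(A,L)$ is
\[
  m(A,L)=\min_{0\ne\lambda\in\Lambda}H(\lambda,\lambda)\ .
\]
Buser and Sarnak \cite{BusSar94} proved that some principally polarized
abelian varieties have only long periods, and Lazarsfeld \cite{Laz96}
linked the two invariants by the inequality
\[
  \eps(A,L)\ge\frac\pi4\,m(A,L)\ . \tag{$L$}
\]
Bauer \cite[Theorem~1]{Bau98} extended the resulting bounds to all types
of polarization. We prove his theorem in the following form.

\begin{introtheorem}\label{main}
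Fix a type $(d_1,\dots,d_g)$.

{\rm(a)} There is a polarized abelian variety $(A,L)$ of this type with
\[
  m(A,L)>\frac1\pi\sqrt[g]{2L^g}\ .
\]

{\rm(b)} All $(A,L)$ in a non-empty Zariski open subset of the moduli
space of this type satisfy
\[
  \eps(A,L)>\frac14\sqrt[g]{2L^g}
  =\frac14\bigl(2\,g!\,d_1\cdots d_g\bigr)^{1/g}\ .
\]
\end{introtheorem}

This is slightly more than is stated in \cite{Bau98}, where the
inequalities are weak and (b) is asserted outside a countable union of
proper subvarieties.

The substance of the theorem is part (a). In \cite{BusSar94} and
\cite{Bau98} the number of short periods is integrated over a family of
period matrices with $g(g+1)/2$ real parameters, and the main work is to
find the limit of this integral as the family moves to the boundary of
the moduli space. Here no mean value is computed. For a large prime $p$
we write down $p^g$ period lattices of the given type, all inside one
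rectangular lattice, such that no two of them share a short vector. The
rectangular lattice does not have enough short vectors to go round, so
one of the $p^g$ lattices gets none. The only ingredients are the field
with $p^g$ elements and the number of lattice points in a large ball.

The closest earlier work concerns principal polarizations. Conrad,
Eisert and Seifert \cite{CES24} and Bl\"omer, Xiao, Raissi and Soltan
\cite{BXRS25} study the lattices defined by a congruence $x\equiv Sy$
with a random symmetric matrix $S$. The latter authors determine the
distribution of $Sy$ and combine a union bound with a lattice point
count. They obtain values of $m(A,L)$ at least
$\frac{1-\delta}\pi\sqrt[g]{L^g}$ for any $\delta>0$. Our lattices have
the same shape, but a fixed list of matrices takes the place of the
random one. Moustrou \cite{Mou16} averages over the lines in a plane
over a residue field of a cyclotomic field, using that each non-zero
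vector lies on just one line. In this way he makes effective Autissier's
improvement \cite{Aut14} of the Buser--Sarnak bound in the dimensions
$g=\varphi(n)$. We use the same disjointness, but with no number field
behind it, so that the dimension and the type are unrestricted. The list
of matrices is itself classical: it is the standard symplectic spread of
finite geometry (cf.\ \cite{Dye77}), and it plays here the role that
Wozencraft's ensemble plays in coding theory (see \cite{Mas63}). The
strict inequality comes from discarding the doubles of lattice vectors,
a simple case of the passage to primitive vectors in the
Minkowski--Hlawka theorem \cite{Hla43}.

The deduction of (b) from (a) follows the known route, through $(L)$ and
the openness of ampleness. To keep the note self-contained we include
the short proof of $(L)$ from the Lelong--Federer area estimate. It is
not new; see \cite[p.~300]{Laz04} and Hwang and To \cite{HwaTo10}.

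\medskip\noindent
\emph{Notation and Conventions.} All varieties are complex. A type is a
sequence of positive integers $d_1\mid d_2\mid\dots\mid d_g$. We put
$D=\diag(d_1,\dots,d_g)$, so that $L^g=g!\det D$, and we write $\AD$ for
the corresponding moduli space, which is an irreducible variety. The
standard norm on $\CC^g$ is denoted by $|z|$.


\section{Abelian varieties with long periods}

This section contains the proof of Theorem \ref{main}(a). Recall from
\cite[Sect.~8.1]{LB92} that a symmetric complex $g\times g$ matrix $Z$
with positive definite imaginary part defines a polarized abelian
variety of type $(d_1,\dots,d_g)$. Its lattice is
$Z\Z^g+D\Z^g\subset\CC^g$, and its Hermitian form has the matrix
$(\operatorname{Im}Z)^{-1}$.

\begin{theorem}\label{periods}
Let $c=\frac1\pi(2\,g!\det D)^{1/g}$. Then $m(A,L)>c$ for some
$(A,L)\in\AD$.
\end{theorem}

\begin{proof}
Consider the rectangular lattice $\Gamma=D\Z^g+i\Z^g\subset\CC^g$ and,
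for a prime $p$, the set
\[
  T=\{z\in\Gamma\setminus2\Gamma\mid |z|^2\le pc\}\ .
\]
The ball $|z|^2\le pc$ has volume $(\pi pc)^g/g!=2p^g\det D$, and the
lattices $\Gamma$ and $2\Gamma$ have covolumes $\det D$ and $4^g\det D$.
The number of points of a fixed lattice in a growing ball is asymptotic
to volume divided by covolume, so $\#T\sim2(1-4^{-g})p^g$ as
$p\to\infty$. We can therefore fix a prime $p>\max(2,d_g,c)$ such that
\begin{equation}\label{few}
  T\text{ consists of fewer than }p^g\text{ pairs }\{z,-z\}\ .
\end{equation}

By Lemma \ref{spread} below there are $p^g$ symmetric integer matrices
$S_a$ whose pairwise differences are invertible modulo $p$. Let
$(A_a,L_a)\in\AD$ be defined by
\[
  Z_a=\frac1p\,(d_gS_a+iI_g)\ .
\]
Its Hermitian form is $p|z|^2$, and its lattice is $\frac1p\Lambda_a$,
where
\[
  \Lambda_a=(d_gS_a+iI_g)\Z^g+pD\Z^g
  =\{x+iy\in\Gamma\mid x\equiv d_gS_ay \bmod p\}\ .
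\]
(The second equality holds because $d_g\Z^g\subset D\Z^g$ and
$D\Z^g\cap p\Z^g=pD\Z^g$.)

Each point $z=x+iy$ of $T$ lies in at most one of the lattices
$\Lambda_a$. Indeed, if $z\in\Lambda_a\cap\Lambda_b$ with $a\ne b$, then
$d_g(S_a-S_b)y\equiv0$, so $y\equiv0$ and hence $x\equiv0$ modulo $p$.
Since $z\ne0$, this would give $|z|^2\ge p^2>pc$.

By \eqref{few}, one of the $p^g$ lattices $\Lambda_a$ is therefore
disjoint from $T$. Let $\lambda$ be a shortest non-zero vector of this
lattice. Then $\lambda\notin2\Gamma$, since otherwise, $p$ being odd,
$\lambda/2$ would also satisfy the congruence defining $\Lambda_a$. As
$\lambda\notin T$, we get $|\lambda|^2>pc$, and so
\[
  m(A_a,L_a)=p\,|\lambda/p|^2>c\ . \qedhere
\]
\end{proof}

\begin{lemma}\label{spread}
For every prime $p$ there are $p^g$ symmetric integer $g\times g$
matrices whose pairwise differences are invertible modulo $p$.
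\end{lemma}

\begin{proof}
Let $F$ be the field with $p^g$ elements. Choose a basis of $F$ over
$\F_p$ and a non-zero linear map $\tau:F\to\F_p$. For $a\in F$, let
$S_a$ be a symmetric integer lift of the matrix of the symmetric
bilinear form $(u,v)\mapsto\tau(auv)$. If $a\ne b$ and $u\ne0$, then
$(a-b)uF=F$ is not annihilated by $\tau$. So the form $\tau((a-b)uv)$,
whose matrix is $S_a-S_b$ modulo $p$, is non-degenerate.
\end{proof}

Since $\Lambda_a\subset\Z[i]^g$, the abelian variety found in Theorem
\ref{periods} is isogenous to a power of the elliptic curve
$\CC/\Z[i]$.


\section{Seshadri constants of generic abelian varieties}

We now deduce Theorem \ref{main}(b).

\begin{theorem}\label{seshadri}
The inequality $\eps(A,L)>\frac14\sqrt[g]{2L^g}$ holds on a non-empty
Zariski open subset of $\AD$.
\end{theorem}

\begin{proof}
The bound in question is $\frac\pi4c$. By Theorem \ref{periods} and
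Lemma \ref{area} below, there are $(A_0,L_0)\in\AD$ and a rational
number $t$ with
\[
  \frac\pi4\,c<t<\eps(A_0,L_0)\ .
\]
Let $U\subset\AD$ be the set of those $(A,L)$ for which $f^*L-tE$ is
ample. On $U$ we have $\eps(A,L)\ge t>\frac\pi4c$. The set $U$ contains
$(A_0,L_0)$, because $f^*L_0-tE$ lies in the interior of the segment
joining the ample class $f^*L_0-\delta E$, for small $\delta>0$, to the
nef class $f^*L_0-\eps(A_0,L_0)E$.

It remains to see that $U$ is Zariski open. Adding a level structure
gives a finite surjective morphism $M\to\AD$ such that $M$ carries a
universal abelian scheme, with a line bundle of class $2L$ on each fibre
(see \cite[Chaps.~6 and~7]{MFK94}). Blowing up the zero section gives a
proper family with fibres $\widetilde A$. In a proper family, the locus
over which a given line bundle is ample on the fibre is Zariski open
\cite[Theorem~1.2.17]{Laz04}. Hence $\AD\setminus U$ is the image of a
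closed subset of $M$ under a finite morphism, and so it is closed.
\end{proof}

\begin{lemma}[Lazarsfeld]\label{area}
Every polarized abelian variety satisfies
$\eps(A,L)\ge\frac\pi4m(A,L)$.
\end{lemma}

\begin{proof}
Choose coordinates on $V$ in which $H(z,z)=|z|^2$, and put
$d^c=\frac i4(\bar\partial-\partial)$. Then $c_1(L)$ is represented by
the positive form $dd^c|z|^2=\frac i2\sum dz_j\wedge d\bar z_j$. For
$0<r<\frac12\sqrt{m(A,L)}$, the ball $B=\{|z|\le r\}$ embeds into $A$.

Let $C\subset A$ be an irreducible curve through $0$. We integrate on
its normalization, and we take $r^2$ to be a regular value of $|z|^2$
there; by Sard's theorem almost every $r$ will do. Applying Stokes'
theorem twice, we find
\begin{align*}
  L\cdot C\ \ge\ \int_{C\cap B}dd^c|z|^2
  &=r^2\int_{C\cap\partial B}d^c\log|z|^2\\
  &=r^2\Bigl(\pi\mult_0(C)
     +\int_{(C\cap B)\setminus\{0\}}dd^c\log|z|^2\Bigr)\ .
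\end{align*}
The term $\pi\mult_0(C)$ comes from small circles around the points over
$0$. Namely, a branch of $C$ has the form $z=s^kw(s)$ with $w(0)\ne0$.
On it $d^c\log|z|^2$ differs from $\frac k2\,d\arg s$ by a smooth form,
so the branch contributes $\pi k$, and the orders $k$ add up to
$\mult_0(C)$.

The last integral is non-negative, since $\log|z|^2$ is
plurisubharmonic. Thus $L\cdot C\ge\pi r^2\mult_0(C)$, and the lemma
follows on letting $r$ tend to $\frac12\sqrt{m(A,L)}$.
\end{proof}


\end{document}
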